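\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Flat deformation of smooth spacetimes, with and without Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every $C^\infty$ Lorentzian metric $g$ on a 4-manifold can be locally deformed into a flat metric $\eta=a\,g+b\,H$, with $H$ the projector onto a spacelike 2-plane. The deformation can be chosen to preserve any Killing algebra of dimension at most two, near any point where its generators are independent. The generators need not commute, and their orbits may have any causal character. Earlier theorems of this kind required analyticity. We also show that the statement fails for algebras of dimension three, which disproves a conjecture of Llosa and Carot.\\[1ex]
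Mathematics Subject Classification: 83C20, 53B30, 35A01, 35A27
\end{abstract}

\section{Introduction}

Let $g$ be a Lorentzian metric on a 4-manifold $\mathcal M$. A \emph{deformation law} produces from it a metric
\begin{equation}\label{law}
\eta=a\,g+b\,H ,
\end{equation}
where $a$, $b$ are functions and $H$ is the $g$-orthogonal projector onto a field of non-degenerate 2-planes, with its upper index lowered. Following a proposal by Coll \cite{Coll}, Llosa and Soler \cite{LS} proved that $\eta$ can locally be made flat if $g$ is analytic (the form (\ref{law}) is from \cite{LC1}). This is the basis of Harte's polynomial formulation of the Einstein equations \cite{Harte}.

Llosa and Carot showed that the flat metric can inherit one non-null Killing field of $g$ \cite{LC1}, or two commuting Killing fields with timelike orbits \cite{LC2}. In \cite{LC2} they note that spacelike orbits can be treated similarly, leave null orbits aside, and conjecture the following.
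\begin{quote}
Every Killing algebra of $g$ that embeds in the Poincar\'e algebra is a Killing algebra of some flat metric of the form (\ref{law}).
\end{quote}

All three existence theorems rest on the Cauchy--Kovalevskaya theorem, and we know of no version for non-analytic metrics. Here we prove one (Theorem \ref{t1}). It applies to $C^\infty$ metrics with $k=0$, $1$ or $2$ prescribed Killing fields, and assumes neither commutativity nor any causal condition. Thus it covers, for example, null orbits and orbits whose character changes across a horizon. The bound $k\le2$ is optimal, because the conjecture is false for $k=3$ (Theorem \ref{t2}). As in \cite{LC1,LC2}, we do not treat points where the Killing vectors become linearly dependent, such as rotation axes.

We solve for the Minkowski coordinates of $\eta$, so that flatness is automatic. We then follow the usual scheme for smooth isometric embeddings \cite{BGY,GY,NM,Long}: choose a good approximate solution, invert the linearization, and apply a Nash--Moser theorem. However, the linear theory for systems of real principal type used in that subject does not apply. For $k\le1$ our system even contains a complex vector field of Lewy's unsolvable type \cite{Lewy}. We show that the zeroth-order terms restore solvability when they are suitably non-degenerate. Stein \cite{Stein} found a related effect for $\Box_b+c$ on the Heisenberg group.

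Section \ref{S2} sets up the formalism and states the linear result. Section \ref{S3} contains the existence theorem and Section \ref{S4} the counterexample. The linear result is proved in Appendices A and B.

\section{Spacetimes with $k\le 2$ independent Killing vectors}\label{S2}

Let $X_1,\dots,X_k$ be Killing fields of $g$ that span a Lie algebra and are linearly independent at $p\in\mathcal M$. A tensor field is called \emph{invariant} if its Lie derivatives along the $X_A$ vanish. For $k=0$ this is no condition.

\subsection{Reduction to a slice}

Put $d=4-k$. Let $\mathcal S$ be a $d$-dimensional submanifold through $p$, transverse to the orbits, with coordinates $x$ centred at $p$. We identify it with the local space of orbits. Invariant functions are then functions on $\mathcal S$, and invariant vector fields act on them through their projections to $\mathcal S$.

The Frobenius theorem, applied to the lifts of the $X_A$ to a tensor bundle, shows that a tensor field on $\mathcal M$ given along $\mathcal S$ has a unique invariant extension near $\mathcal S$. Now let $Y_A$ be Killing fields of Minkowski space $(\R^4,\eta^0)$ with the same structure constants as the $X_A$. The same theorem, applied to the fields $(X_A,Y_A)$ on $\mathcal M\times\R^4$, extends each map $\phi:\mathcal S\to\R^4$ uniquely to a solution of
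\begin{equation}\label{equi}
d\phi(X_A)=Y_A\circ\phi .
\end{equation}
Wherever $d\phi$ is invertible, $\phi^*\eta^0$ is a flat invariant metric.

\subsection{The data at one point}

A \emph{null tetrad} $(\ell_1,\ell_2,m,\bar m)$ for a metric $\eta$ has $\ell_1,\ell_2$ real, $\eta(\ell_1,\ell_2)=\eta(m,\bar m)=1$, and all other products zero. It is \emph{adapted} to the spacelike plane $\Pi$ spanned by the real and imaginary parts of $m$.

\begin{lemma}\label{point}
There are a spacelike plane $\Pi_0\subset T_p\mathcal M$ with projector $H_0$, a number $b_0>0$, fields $Y_A$ as above and a solution $\phi$ of (\ref{equi}) such that $\phi^*\eta^0=g+b_0H_0$ at $p$. Moreover, any $d$ vectors of a null tetrad adapted to $\Pi_0$ are linearly independent modulo the $X_A(p)$.
\end{lemma}

\paragraph{Proof:}
For $k=1,2$, the last condition says that finitely many determinants do not vanish. As a tetrad for $g$ is moved by the connected Lorentz group, each determinant is an analytic function on that group. It is not identically zero, since the group acts irreducibly on real vectors and on real bivectors. Hence a generic $\Pi_0$ satisfies the condition. Passing from $g$ to $\eta_p:=g+b_0H_0$ only rescales $m$.

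It remains to find the $Y_A$, a point $q$, and a linear isometry $\iota$ from $\eta_p$ to $\eta^0$ with $\iota X_A=Y_A(q)$. Any $\phi$ on $\mathcal S$ with $\phi(p)=q$ and differential $\iota|_{T_p\mathcal S}$ will then do. If the algebra is abelian, take any $b_0>0$ and any $\iota$, and let $Y_A$ be the translation $\iota X_A(p)$.

Otherwise we may assume that $[X_1,X_2]=X_2$. Since $X_2(p)$ is not in the span of $\ell_1,\ell_2$, we have $\eta_p(X_2,X_2)>0$ for large $b_0$. Write $\eta^0=2\,du\,dv+dy^2+dz^2$ and take
$$Y_1=u\partial_u-v\partial_v,\qquad Y_2=u\partial_y-y\partial_v .$$
Then $[Y_1,Y_2]=Y_2$, and the three scalar products of these fields are $-2uv$, $-uy$ and $u^2$. They therefore equal $\eta_p(X_A,X_B)$ at some point $q$ with $u\neq0$, where $Y_1,Y_2$ are independent. Witt's extension theorem provides $\iota$. \hfill$\Box$

\subsection{The Killing operator in a null tetrad}

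Let $\eta$ be an invariant metric with an invariant null tetrad, and let $V=u_1\ell_2+u_2\ell_1+w\bar m+\bar w m$ be an invariant real vector field. For a null field $n$ we have $\frac12(\mathcal L_V\eta)(n,n)=\eta([n,V],n)$. Taking $n=\ell_1,\ell_2,m,\bar m$ gives the four components of $Pv$, where $v=(u_1,u_2,w_1,w_2)$, $w_1=w$, $w_2=\bar w$ and
\begin{equation}\label{P}
\begin{aligned}
(Pv)_j&=T_ju_j+\bar\kappa_jw_1+\kappa_jw_2 \qquad (j=1,2),\\
(Pv)_3&=Mw_1+\sigma_1u_1+\sigma_2u_2,\\
(Pv)_4&=\bar Mw_2+\bar\sigma_1u_1+\bar\sigma_2u_2 .
\end{aligned}
\end{equation}
Here $T_j$ is $\ell_j$ plus a real function, $M$ is $m$ plus a complex function, and
\begin{equation}\label{spin}
\kappa_j=\eta([\ell_j,m],\ell_j),\qquad \sigma_1=\eta([m,\ell_2],m),\qquad \sigma_2=\eta([m,\ell_1],m).
\end{equation}
These coefficients measure the acceleration and shear of the two null congruences.

Let $\mathcal D$ be the real vector space of all operators of the form (\ref{P}) on $\R^d$ whose coefficients are bounded with all their derivatives. We let them act on arbitrary $\mathbb C^4$-valued functions. Write $|P|_s$ for the $C^s$ norm of the coefficients and $\|\cdot\|_s$ for the Sobolev norms.

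We call $P\in\mathcal D$ \emph{admissible} if the following conditions hold at the origin.
\begin{itemize}
\item[(i)] Any $d$ of the vectors $\ell_1,\ell_2,m,\bar m$ are linearly independent.
\item[(ii)] If $\xi\ne0$ is a real covector with $\xi(m)=0$, then $\sigma_1\kappa_1\,\xi(\ell_2)+\sigma_2\kappa_2\,\xi(\ell_1)\neq0$.
\item[(iii)] If such a $\xi$ also annihilates $[m,\bar m]$, then $\xi(\ell_1)\,\xi(\ell_2)\,\xi([m,[m,\bar m]])\ne0$.
\end{itemize}

\begin{proposition}\label{tame}
Let $P_0$ be admissible. There are a closed ball $\Omega$ about the origin, an integer $r$ and positive constants $\varepsilon$, $C_s$ with the following property. For each $P\in\mathcal D$ with $|P-P_0|_r<\varepsilon$ there is a linear operator $G$ on $\bigcap_sH^s(\R^d;\mathbb C^4)$ such that $PGf=f$ on $\Omega$ and
$$\|Gf\|_s\le C_s\left(\|f\|_{s+r}+|P|_{s+r}\|f\|_0\right),\qquad s=0,1,2,\dots$$
\end{proposition}

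The proof is given in the appendices. Note that $P$ commutes with the conjugation $v\mapsto(\bar u_1,\bar u_2,\bar w_2,\bar w_1)$. By averaging we may assume that $G$ does too, so that real data yield a real vector field $V$.

\section{Flat deformation}\label{S3}

\begin{theorem}\label{t1}
Let $g$ be a $C^\infty$ Lorentzian metric on a 4-manifold and let $k\in\{0,1,2\}$. Let $X_1,\dots,X_k$ be Killing fields of $g$ that span a Lie algebra and are linearly independent at $p$. Then near $p$ there are $C^\infty$ functions $a,b>0$ and a $C^\infty$ projector $H$ onto a spacelike 2-plane, all invariant under the $X_A$, such that $\eta=a\,g+b\,H$ is flat. In particular, the $X_A$ are Killing fields of $\eta$.
\end{theorem}

We shall use the following special case of the Nash--Moser theorem of Saint Raymond \cite{SR}. It requires no continuity of the right inverse with respect to $U$.

\begin{lemma}\label{NMT}
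Let $\Phi$ be a smooth nonlinear differential operator on vector-valued functions on a closed ball $\Omega$, defined near a smooth function $U_0$. Suppose that there are $r$, $\varepsilon>0$ and $C_s$ such that, for all smooth $U$ with $\|U-U_0\|_r<\varepsilon$, the derivative $\Phi'(U)$ has a linear right inverse $G_U$ satisfying
$$\|G_Uf\|_s\le C_s\left(\|f\|_{s+r}+\|U\|_{s+r}\|f\|_r\right),\qquad s=0,1,2,\dots$$
Then, for all $f$ in a neighbourhood of $0$ in $C^\infty(\Omega)$, the equation $\Phi(U)=\Phi(U_0)+f$ has a smooth solution with $\|U-U_0\|_r\le\varepsilon$.
\end{lemma}

\subsection{The unknowns}

The unknown $U=(\phi,a,b,\Pi)$ consists of a map $\phi:\mathcal S\to\R^4$, two functions, and a field of 2-planes $\Pi\subset T\mathcal M$ along $\mathcal S$. In a chart of the Grassmannian these are ten functions on $\mathcal S$. We keep $(a,b,\Pi)$ close to $(1,b_0,\Pi_0)$, and the 1-jet of $\phi$ close to the one in Lemma \ref{point}. Extend $\phi$ by (\ref{equi}) and the other unknowns invariantly. Put
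$$\eta=\phi^*\eta^0,\qquad \Phi(U)=\frac1a\,\eta|_{\Pi^\perp}\oplus\frac1{a+b}\,\eta|_{\Pi},$$
where $\Pi^\perp$ is the $\eta$-orthogonal complement. Restricted to $\mathcal S$, $\Phi$ is a first-order differential operator with ten components.

It suffices to solve
\begin{equation}\label{main}
\Phi(U)=g\qquad\mbox{on }\mathcal S\mbox{ near }p .
\end{equation}
Indeed, both sides are invariant, so they then agree near $p$ in $\mathcal M$. The planes $\Pi$ and $\Pi^\perp$ are then $g$-orthogonal, and $\eta=ag+bH$ with $H$ the projector onto $\Pi$.

\subsection{The linearized equations}\label{lin}

Choose an invariant null tetrad for $\eta$, adapted to $\Pi$, which along $\mathcal S$ is a smooth function of the values of $\eta$ and $\Pi$. Let $P_U$ be the corresponding operator (\ref{P}). Its coefficients are smooth functions of $x$ and of the 2-jet of $U$.

Denote variations by a dot and write $\dot\phi=d\phi(V)$. By (\ref{equi}) the field $V$ is invariant, and $\dot\eta=\mathcal L_V\eta$. The tetrad vectors are null, and $\ell_j$ is orthogonal to $m$, for both $\eta$ and $\Phi(U)$. Differentiating these relations gives
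\begin{gather}
a\,\dot\Phi(\ell_j,\ell_j)=2(P_Uv)_j,\qquad (a+b)\,\dot\Phi(m,m)=2(P_Uv)_3,\label{L1}\\
(a+b)\,\dot\Phi(\ell_j,m)=\dot\eta(\ell_j,m)-\frac ba\,\eta(\ell_j,\dot m).\label{L2}
\end{gather}
The two complex numbers $\eta(\ell_j,\dot m)$ parametrize $\dot\Pi$.

The equation $\dot\Phi=f$ is therefore solved in three steps. First find $V$ from (\ref{L1}). Then read off $\dot\Pi$ from (\ref{L2}), using $b\ne0$. Finally read off $\dot a$ and $\dot b$ from the components $(\ell_1,\ell_2)$ and $(m,\bar m)$. Only the first step involves a differential equation.

\subsection{The formal solution}

\begin{proposition}\label{formal}
There is a smooth $U_0$ such that $\Phi(U_0)-g$ vanishes to infinite order at $p$ and $P_{U_0}$ is admissible.
\end{proposition}

\paragraph{Proof:}
Lemma \ref{point} gives $U$ with $\Phi(U)-g=O(|x|)$ for which (i) holds. Suppose that $\Phi(U)-g=O(|x|^n)$, $n\ge1$. Add a variation $\dot U$ in which $u_j,w$ are homogeneous polynomials of degree $n+1$, and $\dot a,\dot b,\dot\Pi$ are homogeneous of degree $n$. Then $\Phi$ changes by $\dot\Phi+O(|x|^{2n})$. By Section \ref{lin}, the error of degree $n$ is removed by solving equations
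\begin{equation}\label{frozen}
\ell_1u_1=f_1,\qquad \ell_2u_2=f_2,\qquad mw=f_3 ,
\end{equation}
where the $f_i$ are homogeneous polynomials, $f_1,f_2$ are real, and the vector fields are frozen at $p$. These are non-zero constant fields on $\R^d$, so (\ref{frozen}) is solvable. Induction and Borel's lemma yield $U_0$.

At each step we may add a solution of (\ref{frozen}) with $f_i=0$. We use this freedom at $n=1,2$ to arrange (ii) and (iii), which later steps do not affect. For such an addition we have, in degree $n$, $\dot\Phi=0$ and $\dot\eta(\ell_j,m)=\ell_jw+mu_j=:S_j$. By (\ref{L2}) and the tetrad relations,
$$\eta(\dot\ell_j,\ell_j)=\eta(\dot m,m)=0,\qquad \eta(\ell_j,\dot m)=\frac ab S_j,\qquad \eta(\dot\ell_j,m)=-\frac{a+b}{b}S_j .$$
Regard a real covector $\xi\neq0$ on $\mathcal S$ with $\xi(m)=0$ as a covector on $\mathcal M$ annihilating the $X_A$. Then $\xi=\eta(Z,\cdot)$ with $Z=\xi(\ell_2)\ell_1+\xi(\ell_1)\ell_2\ne0$, and $\xi(\dot m)=\frac ab\left(Zw+m\,\xi(V)\right)$. For $n=1$, the changes at $p$ are therefore, by (\ref{spin}),
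$$\Delta\kappa_j=\frac ab\,\ell_j^2w,\qquad \Delta\sigma_j=-\frac{a+b}b\,m^2u_{3-j},\qquad \Delta\,\xi([m,\bar m])=-2i\,\frac ab\,\im(Z\bar mw).$$
For $n=2$ these quantities do not change, and
\begin{equation}\label{third}
\Delta\,\xi([m,[m,\bar m]])=\frac ab\,\overline{Z\bar m^2w}.
\end{equation}

If $k=2$, no $\xi$ as in (ii) exists, by (i), and there is nothing to arrange. If $k\le1$, condition (i) shows that the four complex numbers $\ell_j^2w$, $m^2u_j$ are arbitrary. So the $\kappa_j$ and $\sigma_j$ can be given any values at $p$.

If $k=1$, then $\xi$ is unique up to scale. The vectors $Z$ and $\bar m$ are non-zero modulo $m$, so $Z\bar mw$ takes every complex value. Thus $\xi([m,\bar m])$ and the expression in (ii) are both non-zero polynomials in the real coefficients of the free data. We choose data for which neither vanishes. Then (ii) holds and (iii) is vacuous.

If $k=0$, the numbers $\ell_j\bar mw$ are arbitrary and independent of the previous four. We arrange that, at $p$,
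$$\sigma_1\kappa_1=1,\qquad \sigma_2\kappa_2=i,\qquad [m,\bar m]\equiv i(\ell_1+\ell_2)\pmod{m,\bar m}.$$
Then (ii) holds. The covector in (iii) is unique up to scale and has $\xi(\ell_1)=-\xi(\ell_2)\ne0$. The remaining inequality in (iii) is achieved by means of (\ref{third}). \hfill$\Box$

\subsection{Completion of the proof}

Cut off the coefficients of $P_{U_0}$ away from $p$ to obtain an admissible $P_0\in\mathcal D$. Let $\Omega$ be the ball of Proposition \ref{tame}, shrunk so that $P_0=P_{U_0}$ on it. Fix a real linear extension operator $\mathcal E$ from $\Omega$ to $\R^d$ that is bounded in every Sobolev norm.

For $U$ close to $U_0$ in a fixed Sobolev norm on $\Omega$, Proposition \ref{tame} applies to $P_0+\mathcal E(P_U-P_0)$. After extending the data by $\mathcal E$, it solves (\ref{L1}) on $\Omega$. The algebraic steps of Section \ref{lin} then give a right inverse of $\Phi'(U)$. By the standard product and composition inequalities in Sobolev spaces, it satisfies the estimate of Lemma \ref{NMT} with a larger $r$.

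Let $\chi\in C_0^\infty(\R^d)$ equal 1 near the origin. By Proposition \ref{formal}, $f_\delta=\chi(x/\delta)\,(g-\Phi(U_0))$ tends to 0 in $C^\infty(\Omega)$ as $\delta\to0$. For small $\delta$, Lemma \ref{NMT} gives a smooth solution of $\Phi(U)=\Phi(U_0)+f_\delta$. Near $p$ this is (\ref{main}), and Theorem \ref{t1} is proved. \hfill$\Box$

\subsection{Some consequences}

\paragraph{Extended Kerr--Schild form.} Lowering indices with $\eta$, we have
$$g=\frac1{a+b}\Big[\eta+\frac ba\,(\ell_1\otimes\ell_2+\ell_2\otimes\ell_1)\Big].$$
So the normal form of \cite{LC1,Harte} is available near every point of every smooth spacetime.

\paragraph{Conformal Killing fields.} If the $X_A$ are only conformal Killing fields, the invariant extension of the values of $g$ along $\mathcal S$ is conformal to $g$. Applying Theorem \ref{t1} to that extension gives a flat metric (\ref{law}) for which the $X_A$ are Killing fields.

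\paragraph{Analytic metrics.} Near $g+b_0H_0$, the tensors $ag+bH$ at a point form a submanifold of codimension four. For analytic $g$ and $\mathcal S$, requiring $\phi^*\eta^0$ to lie in it gives four analytic first-order equations for $\phi$. Lemma \ref{point} solves them at $p$. By (\ref{L1}), the characteristic determinant there is a non-zero multiple of $\xi(\ell_1)\xi(\ell_2)|\xi(m)|^2$, which is not identically zero. The Cauchy--Kovalevskaya theorem thus gives an analytic deformation in every case of Theorem \ref{t1}.

\section{A spacetime with three Killing vectors}\label{S4}

Consider the metric
\begin{equation}\label{sol}
g=-e^{2z}dt^2+e^{-2z}dx^2+dy^2+dz^2
\end{equation}
and its Killing fields $X_1=\partial_t$, $X_2=\partial_x$, $X_3=\partial_z-t\partial_t+x\partial_x$. They are independent everywhere and satisfy
$$[X_1,X_2]=0,\qquad [X_3,X_1]=X_1,\qquad [X_3,X_2]=-X_2 .$$
They are also Killing fields of the flat metric $2\,dt\,dx+dy^2+dz^2$. Hence the algebra embeds in the Poincar\'e algebra, and even its action is realized in Minkowski space.

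\begin{theorem}\label{t2}
On no open set does the metric (\ref{sol}) have a flat deformation (\ref{law}) admitting $X_1,X_2,X_3$ as Killing fields.
\end{theorem}

\paragraph{Proof:}
Suppose that $\eta$ is such a deformation. Since $ag+bH=(a+b)g-b(g-H)$, we may assume that $H$ projects onto a spacelike plane. Then $a\neq0$, and $\eta$ or $-\eta$ is Lorentzian. So locally the $X_A$ are elements of the Poincar\'e algebra. Let $L_A\in\mathfrak{so}(1,3)\cong\mathfrak{sl}(2,\mathbb C)$ be their actions on the translations.

Commuting non-zero elements of $\mathfrak{sl}(2,\mathbb C)$ are complex multiples of each other. They cannot belong to different eigenvalues of $\operatorname{ad}L_3$, so $L_1$ or $L_2$ vanishes. The two cases are symmetric, and we take $L_2=0$. Then $X_2$ is a translation $n\neq0$ with $L_3n=-n$, so it is null.

As $L_1n=0$, the bivector $L_1$ lies in $\Lambda^2n^\perp$. The eigenvalues of $L_3$ on $n^\perp$ are $-1$ and $\pm i\theta$, with $\theta$ real. Those on $\Lambda^2n^\perp$ are therefore $0$ and $-1\pm i\theta$. Since $[L_3,L_1]=L_1$, it follows that $L_1=0$, and $X_1$ is a null translation too. Consequently
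$$b\,H(X_1,X_1)=a\,e^{2z},\qquad b\,H(X_2,X_2)=-a\,e^{-2z}.$$
This is impossible, because $H$ is positive semidefinite and $a\ne0$. \hfill$\Box$

\medskip
The conjecture also fails if it is read as referring to the full Killing algebra. The Ricci tensor of (\ref{sol}) is $-2\,dz^2$, and the Hessian of $z$ has simple eigenvalues $1$ and $-1$ along $\partial_t$ and $\partial_x$. So the isotropy algebra is trivial, and the full algebra is spanned by $X_1,X_2,X_3$ and $\partial_y$. All four fields preserve the flat metric displayed above.

\section*{Appendix A: Approximate solutions cannot concentrate at a point}

We use the semiclassical Weyl calculus \cite{Zw}. Norms and scalar products are those of $L^2(\R^d)$. For a family $f=f_h$ with polynomially bounded norm, we say that $f=O(h^s)$ \emph{at} $\rho\in T^*\R^d$ if $\|\Op(\alpha)f\|=O(h^s)$ for some $\alpha\in C_0^\infty$ with $\alpha(\rho)\ne0$. We write $O(h^\infty)$ if one $\alpha$ works for all $s$.

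\begin{proposition}\label{quasi}
Let $P_0$ be admissible and let $h\to0$ along a sequence. Let $P=P_h\in\mathcal D$ satisfy $|P-P_0|_s\to0$ for all $s$. Let $v=v_h\in C_0^\infty$ satisfy $\|v\|\le1$ and have supports shrinking to the origin. If $Pv=O(h^\infty)$ at $\rho_0=(0,\xi_0)$, where $\xi_0\neq0$, then $v=O(h^\infty)$ at $\rho_0$.
\end{proposition}

The proof takes up this appendix.

\subsection*{Notation and cut-offs}

We work in a fixed small neighbourhood $W$ of $\rho_0$ and omit terms that are $O(h^\infty)$ there. Thus we write $Pv=0$. Values at $\rho_0$ refer to $P_0$. Symbols built from $P_h$ depend on $h$ but are bounded in $C^\infty$, and strict inequalities at $\rho_0$ hold uniformly in $W$ for small $h$. Since $v=O(h^\infty)$ wherever $x\ne0$, symbols supported away from $x=0$ can be ignored.

Let $\Psi^r$ be the class of operators $h^{-r}\Op(\alpha)$, with $\alpha$ and all its derivatives bounded uniformly in $h$. In $W$, vector fields belong to $\Psi^1$, elliptic operators can be inverted, and $[\Psi^r,\Psi^{r'}]\subset\Psi^{r+r'-1}$. We also use $\|\Op(\alpha)\|\le C\sup|\alpha|+o(1)$. For a vector field $Y$, the commutator $[Y,\Op(\alpha)]$ has principal symbol $\hat Y\alpha$, where $\hat Y$ is the Hamiltonian field of $\xi(Y)$. Put
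$$\zeta=\xi(m),\qquad \lambda=-i\,\xi([m,\bar m]),\qquad \Lambda=h[M,M^*].$$
Then $M^*+\bar M\in\Psi^0$, the operator $\Lambda\in\Psi^0$ has the real principal symbol $\lambda$, and
\begin{equation}\label{levi}
\ip{\Lambda f}{f}=h\left(\|M^*f\|^2-\|Mf\|^2\right).
\end{equation}

The cut-offs are those of H\"ormander's positive commutator method \cite{H71}. Fix a real linear function $t(x)$, a small $\delta>0$, and a real $\chi\in C_0^\infty(\{|x|<\delta^2\})$ equal to 1 near $0$. For $\delta/2<\epsilon<\delta$ put
$$\tau=\epsilon^2+t(x)-|\xi-\xi_0|^2,\qquad K_\epsilon=\{(0,\xi):|\xi-\xi_0|\le\epsilon\}.$$
Let $e=\chi\,\tau^{-1}\exp(-1/(2\tau))$ for $\tau>0$ and $e=0$ otherwise. Put $E=\Op(e)$ and $F=\Op(\tau^2e^2)$. Near $x=0$ we have $\hat Y(\tau^2e^2)=e^2\,\hat Y\tau$.

In each case below we assume bounds of order $h^s$ on $K_\epsilon$, which hold trivially for some negative $s$. We then improve $s$ by a fixed amount on $K_{\epsilon'}$ for every $\epsilon'<\epsilon$. Iteration gives all orders on $K_{\delta/2}$, which proves the proposition. Constants written $C$, and those in $O(\delta)$, do not depend on $\delta,\epsilon,s$. The constants in $O(h^s)$ and the required smallness of $h$ may depend on them.

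Suppose that $\ell_jt=1$ at the origin. Then $-(FT_j+T_j^*F)$ has principal symbol $e^2(1+O(\delta))$. So, for small $\delta$, the bound $u_j=O(h^s)$ implies
\begin{equation}\label{energy}
\|Eu_j\|^2\le 4\,|\ip{FT_ju_j}{u_j}|+O(h^{2s+1}).
\end{equation}

\subsection*{Case 1: $\zeta(\rho_0)\ne0$}

Here $M$ and $\bar M$ are elliptic. If $u_1,u_2=O(h^s)$, the equations give $w_1,w_2=O(h^{s+1})$ and then $T_ju_j=O(h^{s+1})$. By (\ref{energy}), with a suitable $t$ for each $j$, we get $u_j=O(h^{s+1/2})$. This settles Case 1.

\medskip
From now on $\zeta(\rho_0)=0$, so $d\ge3$ by (i). Two observations will be needed.

First, exchanging $w_1,w_2$ and conjugating $M,\kappa_j,\sigma_j$ preserves admissibility and reverses the sign of $\lambda$. So we may assume $\lambda(\rho_0)\ge0$. If $\lambda(\rho_0)>0$, then (\ref{levi}) and G\aa rding's inequality give $\|f\|\le Ch^{1/2}\|\bar Mf\|$ for $f$ microlocalized in $W$. In that case
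\begin{equation}\label{half}
f,\ \bar Mf=O(h^s)\quad\Longrightarrow\quad f=O(h^{s+1/2}).
\end{equation}

Second, if $\xi_0(\ell_1)\xi_0(\ell_2)\ne0$, we can eliminate $u_j=-T_j^{-1}(\bar\kappa_jw_1+\kappa_jw_2)$. This leaves
\begin{equation}\label{red}
M_1w_1=C_1w_2,\qquad M_2w_2=C_2w_1,
\end{equation}
where $M_1-M$ and $M_2-\bar M$ lie in $\Psi^{-1}$, and
$$C_1=\sum_j\sigma_jT_j^{-1}\kappa_j,\qquad C_2=\sum_j\bar\sigma_jT_j^{-1}\bar\kappa_j .$$
By (ii), $C_1$ and $C_2$ are elliptic in $\Psi^{-1}$. Since the $\ell_j$ are real, $C_1^*+C_2\in\Psi^{-2}$.

\subsection*{Case 2: $\lambda(\rho_0)>0$ and $\xi_0(\ell_1)\xi_0(\ell_2)\ne0$}

Put $y=C_2w_1=M_2w_2$ and assume $y,w_2=O(h^s)$. Then $w_1=O(h^{s-1})$, and $w_2=O(h^{s+1/2})$ by (\ref{half}). Also $M_1y=C_2C_1w_2+[M_1,C_2]w_1=O(h^s)$. As $M_2^*+M_1\in\Psi^0$,
$$\|Ey\|^2=\ip{w_2}{M_2^*E^2y}=O(h^{2s+1/2}).$$
This improves $s$ by $1/4$.

\subsection*{Case 3: $\lambda(\rho_0)>0$ and $\xi_0(\ell_1)\xi_0(\ell_2)=0$}

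We may assume $\xi_0(\ell_1)=0$. By (ii), $T_2$ is elliptic and $\sigma_1\kappa_1\neq0$. By (i), we can choose $t$ with $\ell_1t=1$ and $mt=0$ at the origin. Assume
\begin{equation}\label{hyp3}
u_1=O(h^s),\qquad w_1=O(h^{s-1/2}),\qquad w_2=O(h^{s+1/2}).
\end{equation}
Then $u_2=O(h^{s+1/2})$, $Mw_1=O(h^s)$ and $\bar MEw_2=-\bar\sigma_1Eu_1+O(h^{s+1/2})$. Hence
\begin{equation}\label{w2}
\|Ew_2\|\le Ch^{1/2}\|Eu_1\|+O(h^{s+1}).
\end{equation}

Eliminating $u_2$ from the fourth equation gives
\begin{equation}\label{u1}
u_1=-\bar\sigma_1^{-1}\bar Mw_2+Qw_1+O(h^{s+3/2}),\qquad Q\in\Psi^{-1}.
\end{equation}
Insert this into the first equation. The operator $\bar\kappa_1+T_1Q\in\Psi^0$ is elliptic, because $\xi_0(\ell_1)=0$. So $w_1=R\bar Mw_2+O(h^{s+1/2})$ for some $R\in\Psi^1$. With $y=Rw_2$ this reads
$$w_1=\bar My-[\bar M,R]w_2+O(h^{s+1/2}).$$
Thus $y,\bar My=O(h^{s-1/2})$, and (\ref{half}) gives $y=O(h^s)$. Pair the last display with $E^2w_1$. The first term on the right contributes $\ip{y}{\bar M^*E^2w_1}=O(h^{2s-1/2})$. The other two contribute at most $Ch^{-1}\|Ew_2\|\|Ew_1\|+O(h^{2s})$. Together with (\ref{w2}), this yields
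\begin{equation}\label{w1}
\|Ew_1\|\le Ch^{-1/2}\|Eu_1\|+O(h^{s-1/4}).
\end{equation}

Next, the first equation and (\ref{u1}) give
$$\ip{FT_1u_1}{u_1}=\ip{\bar M^*\sigma_1^{-1}F\bar\kappa_1w_1}{w_2}-\ip{Q^*F\bar\kappa_1w_1}{w_1}+O(h^{2s+1/2}).$$
On the support of $e$, both $\hat m\tau$ and $\tau$ are $O(\delta)$. Therefore
\begin{align*}
\bar M^*\sigma_1^{-1}F\bar\kappa_1&\equiv-\sigma_1^{-1}F\bar\kappa_1M+EAE&&\mbox{modulo }\Psi^{-1},\\
Q^*F\bar\kappa_1&\equiv hEA'E&&\mbox{modulo }\Psi^{-2},
\end{align*}
with $\|A\|,\|A'\|\le C\delta$. Using $Mw_1=O(h^s)$, we obtain from (\ref{energy}), (\ref{w2}) and (\ref{w1}) that
\begin{align*}
\|Eu_1\|^2&\le C\delta\left(\|Ew_1\|\|Ew_2\|+h\|Ew_1\|^2\right)+O(h^{2s+1/2})\\
&\le C\delta\,\|Eu_1\|^2+O(h^{2s+1/2}).
\end{align*}
For $\delta$ small, independently of $s$, it follows that $\|Eu_1\|=O(h^{s+1/4})$. By (\ref{w2}) and (\ref{w1}), all of (\ref{hyp3}) improves by $1/4$.

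\subsection*{Case 4: $\lambda(\rho_0)=0$}

In Theorem \ref{t1} this case is needed only for $k=0$. By (iii) the system (\ref{red}) is available. Let $D$ be the Hamiltonian field of $\bar\zeta$. Then $D\zeta=-i\lambda$, and $D\lambda\ne0$ in $W$ by (iii). Assume
\begin{equation}\label{hyp4}
w_j,\ Mw_j,\ \bar Mw_j=O(h^s),\qquad j=1,2 .
\end{equation}
The test symbols and operators $\alpha,\beta,A$ below are supported where these bounds hold.

\paragraph{Step 1: a subelliptic gain.}
We follow Kohn's argument \cite{Kohn}. Let $f=Aw_j$ with $A\in\Psi^0$. The operator $\Lambda'=[M,\Lambda]\in\Psi^0$ is elliptic, and
\begin{align*}
\|\Lambda f\|^2&=h\ip{M^*f}{M^*\Lambda f}-h\ip{Mf}{M\Lambda f}=O(h^{2s+1}),\\
\|\Lambda'f\|^2&=\ip{\Lambda f}{M^*\Lambda'f}-\ip{Mf}{\Lambda\Lambda'f}=O(h^{2s+1/2}).
\end{align*}
Combining this with (\ref{red}), we find
\begin{equation}\label{quarter}
w_j=O(h^{s+1/4}),\qquad Mw_1,\ \bar Mw_2=O(h^{s+5/4}).
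\end{equation}
It remains to improve the bounds on $\bar Mw_1$ and $Mw_2$.

\paragraph{Step 2: an approximate conservation law.}
Define
$$I(\alpha)=\ip{\Op(\alpha)w_2}{w_1},\qquad J(\beta)=\ip{\Op(\beta)w_1}{w_1}-\ip{\Op(\beta)w_2}{w_2}.$$
Put $B=h\Op(\beta)C_2^{-1}\in\Psi^0$. From (\ref{red}), (\ref{quarter}) and $C_1^*+C_2\in\Psi^{-2}$,
$$\ip{(M_1^*B+BM_2)w_2}{w_1}=\ip{C_1^*Bw_2}{w_2}+\ip{BC_2w_1}{w_1}=hJ(\beta)+O(h^{2s+5/2}).$$
The operator on the left is $-[M_2,B]+(M_1^*+M_2)B\in\Psi^0$. Its principal symbol has the form
$$L\beta=\nu\,(D\beta+\gamma\beta),$$
where $\nu\neq0$ and $\gamma$ are smooth and independent of $\beta$. So, for some bounded symbol $\alpha'$,
\begin{equation}\label{cons}
I(L\beta)+hI(\alpha')=hJ(\beta)+O(h^{2s+5/2}).
\end{equation}

By (\ref{quarter}), this gives $I(L\beta)=O(h^{2s+3/2})$ for every $\beta$. A factor $\zeta$ in a symbol can be replaced by the operator $-ihM$ with an error in $\Psi^{-1}$. Hence
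\begin{equation}\label{zeta}
I(\zeta\alpha),\ J(\zeta\alpha)=O(h^{2s+5/4}).
\end{equation}
Now every symbol $\alpha$ has the form $L\beta$ modulo a multiple of $\zeta$: take $\beta=\lambda q+\zeta\,Lq/(i\nu)$ with $q=\alpha/(\nu D\lambda)$. Therefore
\begin{equation}\label{all}
I(\alpha)=O(h^{2s+5/4})\qquad\mbox{for every }\alpha .
\end{equation}

Next let $f=AMw_2$ with $A\in\Psi^0$. Then $f=O(h^s)$. Commuting $\bar M$ to the right and using (\ref{quarter}) gives $M^*f=O(h^{s-3/4})$. By (\ref{levi}), $Mf=O(h^{s-3/4})$ as well. Since $\Op(\zeta^3\alpha)\equiv h^3M^2AM$ modulo $\Psi^{-1}$ for a suitable $A$, estimate (\ref{all}) gives
$$I(\zeta^3\alpha)=h^3\ip{Mf}{M^*w_1}+O(h^{2s+9/4})=O(h^{2s+9/4}).$$
Inserting this and (\ref{all}) into (\ref{cons}), we conclude that
\begin{equation}\label{J}
J(\beta)=O(h^{2s+5/4})\quad\mbox{whenever $L\beta$ is a smooth multiple of $\zeta^3$ near $x=0$.}
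\end{equation}

\paragraph{Step 3: the multiplier.}
Since $m$ and $\bar m$ are independent, we can choose the real function $t$ so that $\bar mt=-iD\lambda$ at $\rho_0$. As $D\lambda\ne0$, solving successively in powers of $\lambda$ gives smooth functions $z,z'$ such that
$$D(\tau+\lambda z)\quad\mbox{and}\quad D(\lambda z')+\gamma\quad\mbox{are smooth multiples of }\lambda^5 .$$
Our choice of $t$ makes $z(\rho_0)=i$. Take a real $\chi_1\in C_0^\infty((-1,1))$ equal to 1 on $[-\frac12,\frac12]$. For $\tau>0$ put
$$\Theta=\lambda z'-\frac1{\tau+\lambda z},\qquad \beta_0=\chi^2\,\chi_1(\lambda/\tau^2)^2\exp\Theta ,$$
and put $\beta_0=0$ for $\tau\le0$.

Where $\beta_0\neq0$ we have $|\lambda|\le\tau^2$. There $\operatorname{Re}\Theta=-1/\tau+O(1)$ and $\im\Theta=\lambda\omega$, with
$$\omega=\im z'+\frac{\im z}{|\tau+\lambda z|^2}=\frac{1+O(\delta)}{\tau^2}.$$
In particular $\omega>0$ and $|\lambda\omega|\le2<\pi$ for small $\delta$. Hence
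$$\im\beta_0=\lambda\,\tilde e^{\,2},\qquad \tilde e=\chi\,\chi_1(\lambda/\tau^2)\,\exp\left(\tfrac12\operatorname{Re}\Theta\right)\left(\omega\,\frac{\sin\lambda\omega}{\lambda\omega}\right)^{1/2}.$$
Every derivative of $\beta_0$ or $\tilde e$ is bounded by a power of $1/\tau$ times $\exp(-1/(2\tau))$. Thus both are smooth across $\tau=0$, uniformly in $h$.

Near $x=0$, $L\beta_0$ is a smooth multiple of $\lambda^5$. For the term containing $D\Theta+\gamma$ this holds by construction. The term containing $\chi_1'$ is supported in $|\lambda|\ge\tau^2/2$, where the exponential absorbs a division by $\lambda^5$. Now
$$L(\zeta^nq)=-in\nu\lambda\,\zeta^{n-1}q+\zeta^nLq .$$
So adding a term $\zeta^nq$ replaces an error divisible by $\zeta^{n-1}\lambda^l$, $l\ge1$, with one divisible by $\zeta^n\lambda^{\max(l-2,0)}$. Supports are not enlarged. Applying this with $(n,l)=(1,5),(2,3),(3,1)$ produces a symbol $\beta=\beta_0+\zeta\beta'$ to which (\ref{J}) applies.

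\paragraph{Step 4: conclusion.}
By (\ref{J}) and (\ref{zeta}), $J(\lambda\tilde e^{\,2})=\im J(\beta_0)=O(h^{2s+5/4})$. With $f_j=\Op(\tilde e)w_j$, the identity (\ref{levi}) turns this into
$$\|M^*f_1\|^2+\|Mf_2\|^2=\|Mf_1\|^2+\|M^*f_2\|^2+O(h^{2s+1/4}).$$
The two squared norms on the right are $O(h^{2s+1/2})$ by (\ref{quarter}). So (\ref{hyp4}) improves by $1/8$ wherever $\tilde e$ is elliptic. This includes all points of $K_{\epsilon'}$ at which the limit of $\lambda$ vanishes. At the other points of $K_{\epsilon'}$ we already have $v=O(h^\infty)$, by Cases 1--3. Proposition \ref{quasi} is proved. \hfill$\Box$

\section*{Appendix B: Proof of Proposition \ref{tame}}

Choose even functions $\psi_0,\psi_1,\psi_2\in C_0^\infty(\R^d\setminus0)$ with values in $[0,1]$, each of the last two equal to 1 near the support of its predecessor, and with $\sum_{j\in\mathbb Z}\psi_0(2^{-j}\xi)=1$ for $\xi\neq0$. Write $\psi_i^h$ for the Fourier multiplier $\psi_i(h\xi)$ and $P^t$ for the transpose of $P$.

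\paragraph{A uniform estimate.}
We claim that there is an integer $N$ such that
\begin{equation}\label{est}
\|\psi_0^hv\|\le h^{-N}\|\psi_1^hP^tv\|+Nh\|v\|
\end{equation}
whenever $P\in\mathcal D$, $|P-P_0|_N\le1/N$, $0<h\le1$ and $v\in C_0^\infty(\{|x|<1/N\})$.

Otherwise, for each $N$ there are $P_N,h_N,v_N$ violating (\ref{est}), with $\|v_N\|=1$. Then $h_N<1/N$ and $\|\psi_1^{h_N}P_N^tv_N\|\le h_N^N$. The operator $-P^t$ belongs to $\mathcal D$. It has the same vector fields as $P$, with $(\kappa_j,\sigma_j)$ replaced by $(-\bar\sigma_j,-\bar\kappa_j)$, so $-P_0^t$ is admissible. Proposition \ref{quasi} thus applies at every point of $\{0\}\times\operatorname{supp}\psi_0$. It gives $\|\psi_0^{h_N}v_N\|=O(h_N^\infty)$, which contradicts $\|\psi_0^{h_N}v_N\|>Nh_N$.

\paragraph{An inverse on each dyadic band.}
Assume $|P-P_0|_{N+3}\le1/(2N)$. All constants below are uniform in such $P$. Put $h=2^{-j}$. As in the paradifferential calculus \cite{Bony}, let $P_j\in\mathcal D$ be obtained by applying a multiplier $\theta(h\xi)$ to the coefficients of $P$. Here $\theta\in C_0^\infty$ is real, even, equal to 1 near $0$, and has support so small that $\psi_1^hP_j^t\psi_2^h=\psi_1^hP_j^t$. We have
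\begin{equation}\label{trunc}
|P_j-P|_i\le C_{n}\,h^{n-i}|P|_n,\qquad 0\le i\le n .
\end{equation}
In particular (\ref{est}) holds for $P_j$ when $j\ge j_0$, with $j_0$ independent of $P$.

Fix $\chi\in C_0^\infty(\{|x|<1/N\})$ equal to 1 for $|x|\le1/(2N)$. For any Schwartz function $v$, apply (\ref{est}) to $\chi\psi_2^hv$. Since $\|\psi_1^hP_j^t\|\le C/h$, we obtain $\|\psi_0^hv\|\le C\|\mathcal A_jv\|$, where
$$\mathcal A_jv=\left(h^{-N}\psi_1^hP_j^tv,\ \ h\psi_2^hv,\ \ h^{-N-1}(1-\chi)\psi_2^hv\right).$$
Hence $\psi_0^h=\mathcal B_j\mathcal A_j$ for a linear operator with $\|\mathcal B_j\|\le C$, which we take to vanish on the orthogonal complement of the range of $\mathcal A_j$. Transpose this identity and apply it to $\psi_1^hf$. With $(z_j,z_j',z_j'')=\mathcal B_j^t\psi_1^hf$ we get
$$\psi_0^hf=h^{-N}P_j\psi_1^hz_j+h\psi_2^hz_j'+h^{-N-1}\psi_2^h(1-\chi)z_j'' ,$$
and $\|z_j\|+\|z_j'\|+\|z_j''\|\le C\|\psi_1^hf\|$.

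\paragraph{Summation.}
Put $G_0f=\sum_{j\ge j_0}h^{-N}\psi_1^hz_j$. Almost orthogonality gives $\|G_0f\|_s\le C_s\|f\|_{s+N}$ for all real $s$. Moreover,
\begin{multline*}
f-PG_0f=\Big(f-\sum_{j\ge j_0}\psi_0^hf\Big)+\sum_{j\ge j_0}h\psi_2^hz_j'\\
+\sum_{j\ge j_0}h^{-N-1}\psi_2^h(1-\chi)z_j''+\sum_{j\ge j_0}h^{-N}(P_j-P)\psi_1^hz_j .
\end{multline*}
Let $\tilde\chi\in C_0^\infty(\{|x|<1/(4N)\})$ equal 1 near $0$, and put $\mathcal Rf=\tilde\chi\,(f-PG_0f)$. We estimate the four terms in $H^{s+1}$, for integers $s\ge0$.

The first two are bounded by $C_s\|f\|_s$. After multiplication by $\tilde\chi$ the third is bounded by $C_s\|f\|_0$, because $\tilde\chi\psi_2^h(1-\chi)$ is $O(h^\infty)$ from $L^2$ to $H^{s+1}$. For the fourth, the Leibniz rule and (\ref{trunc}) give
$$\|(P_j-P)\psi_1^hz_j\|_{s+1}\le C_s\sum_{i\le s+1}|P_j-P|_i\,h^{i-s-2}\|z_j\|\le C_sh^{N+1}|P|_{s+N+3}\|f\|_0 ,$$
which is summable after multiplication by $h^{-N}$. Altogether,
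\begin{equation}\label{R}
\|\mathcal Rf\|_{s+1}\le C_s\left(\|f\|_s+|P|_{s+N+3}\|f\|_0\right).
\end{equation}

\paragraph{Removal of the error.}
By (\ref{R}), $\mathcal R$ is uniformly bounded from $L^2$ to $H^1$. Choose a cut-off $0\le\chi_0\le1$ equal to 1 near the origin. If its support is small enough, the H\"older and Sobolev inequalities give $\|\chi_0\mathcal R\|_{L^2\to L^2}\le1/2$ for all our $P$. Let $\Omega$ be a closed ball about the origin on which $\chi_0=\tilde\chi=1$. Define
$$y=(1-\chi_0\mathcal R)^{-1}f,\qquad Gf=G_0y .$$
On $\Omega$ we have $f=y-\mathcal Ry=PGf$. Starting from $\|y\|_0\le2\|f\|_0$ and $y=f+\chi_0\mathcal Ry$, induction with (\ref{R}) gives
$$\|y\|_s\le C_s\left(\|f\|_s+|P|_{s+N+2}\|f\|_0\right).$$
The estimate of Proposition \ref{tame} follows, with $r=2N+2$ and $\varepsilon=1/(2N)$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Coll} B. Coll, in \emph{Gravitation and Relativity in General}, eds.\ J. Mart\'{\i}n, E. Ruiz, F. Atrio and A. Molina (World Scientific, Singapore, 1999).
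\bibitem{LS} J. Llosa and D. Soler, On the degrees of freedom of a semi-Riemannian metric, \emph{Class. Quantum Grav.} \textbf{22} (2005) 893.
\bibitem{LC1} J. Llosa and J. Carot, Flat deformation theorem and symmetries in spacetime, \emph{Class. Quantum Grav.} \textbf{26} (2009) 055013.
\bibitem{Harte} A. I. Harte, The not-so-nonlinear nonlinearity of Einstein's equation, arXiv:1409.4674.
\bibitem{LC2} J. Llosa and J. Carot, Flat deformation of a spacetime admitting two Killing fields, arXiv:0907.3608 (the version referred to here). Journal version: \emph{Class. Quantum Grav.} \textbf{27} (2010) 245006.
\bibitem{BGY} R. L. Bryant, P. A. Griffiths and D. Yang, Characteristics and existence of isometric embeddings, \emph{Duke Math. J.} \textbf{50} (1983) 893.
\bibitem{GY} J. B. Goodman and D. Yang, Local solvability of nonlinear partial differential equations of real principal type, unpublished manuscript (1988).
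\bibitem{NM} G. Nakamura and Y. Maeda, Local smooth isometric embeddings of low-dimensional Riemannian manifolds into Euclidean spaces, \emph{Trans. Amer. Math. Soc.} \textbf{313} (1989) 1.
\bibitem{Long} Z. Long, Smooth local isometric embeddings in dimension four, arXiv:2611.10598.
\bibitem{Lewy} H. Lewy, An example of a smooth linear partial differential equation without solution, \emph{Ann. of Math.} \textbf{66} (1957) 155.
\bibitem{Stein} E. M. Stein, An example on the Heisenberg group related to the Lewy operator, \emph{Invent. Math.} \textbf{69} (1982) 209.
\bibitem{SR} X. Saint Raymond, A simple Nash--Moser implicit function theorem, \emph{Enseign. Math.} \textbf{35} (1989) 217.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012), Chapters 4 and 8.
\bibitem{H71} L. H\"ormander, On the existence and the regularity of solutions of linear pseudo-differential equations, \emph{Enseign. Math.} \textbf{17} (1971) 99.
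\bibitem{Kohn} J. J. Kohn, Pseudo-differential operators and hypoellipticity, \emph{Proc. Sympos. Pure Math.} \textbf{23} (1973) 61.
\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{14} (1981) 209.
\end{thebibliography}

\end{document}
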